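\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ $\Box$}
\numberwithin{equation}{section}

\newcommand{\E}{\widehat{\mathbb E}}
\newcommand{\GN}{\mathcal N_G}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\R}{\mathbb R}
\newcommand{\CbL}{C_{b,\mathrm{Lip}}(\R)}
\newcommand{\norm}[1]{\left\|#1\right\|_\infty}

\begin{document}

\title{\textbf{An Elementary Proof of the \((1+\log n)/\sqrt n\) Bound in
Peng's Central Limit Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Song's Berry--Esseen bound of order
\((1+\log n)/\sqrt n\) for the central limit theorem under sublinear
expectations, with a smaller constant. The main step is a Lipschitz
estimate for the difference of two solutions of the \(G\)-heat equation.
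It follows from the stability of the \(G\)-normal distribution and a
comparison with one parabola. Applied to translates in space and in time,
it shows that the second spatial derivative of a solution is Lipschitz,
and Taylor's formula then gives the rate. No regularized equation,
parabolic regularity theory or Stein identity is used.
\end{abstract}

\textbf{Keywords}: central limit theorem; sublinear expectation;
\(G\)-normal distribution; modulus of continuity; Lindeberg's method

\textbf{MSC classification}: 60F05; 60G50

\section{Introduction and main result}

Under a sublinear expectation, normalized sums of centered independent and
identically distributed variables converge to a \(G\)-normal law; this is
Peng's theorem \cite{Peng2008}. For Lipschitz tests and a finite third
moment, Krylov \cite{Krylov2020} proved the rate \(n^{-1/6}\), even when
the lower variance vanishes. For positive lower variance, Song obtained
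first the rate \(n^{-\gamma/2}\) for some \(\gamma\in(0,1)\)
\cite{Song2020}, and recently the rate \((1+\log n)/\sqrt n\)
\cite{Song2026}. The proof in \cite{Song2026}, the only one we know of,
mollifies the \(G\)-heat equation, constructs smooth solutions by the
quasilinear theory of \cite{LSU1968}, estimates their derivatives in space
and time, and passes to the limit by compactness. It concludes with the
nonlinear Stein identity of \cite{Song2020}. We show that these steps can
be avoided by working with differences of the original solutions in place
of derivatives of approximate ones.

Let \(\E\) be a sublinear expectation, that is, a monotone, subadditive and
positively homogeneous functional that preserves constants. Its domain is a
linear space \(\mathcal H\) of random variables containing the bounded
Lipschitz functions of any finitely many of its elements. We say that
\(Y\) is independent of \(X\) if
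\(\E[f(X,Y)]=\E[\E[f(x,Y)]_{x=X}]\) for all bounded Lipschitz \(f\).
Let \(X_1,X_2,\ldots\in\mathcal H\) be identically distributed, with each
\(X_{i+1}\) independent of \((X_1,\ldots,X_i)\). Assume that
\(|X_1|,X_1^2,|X_1|^3\in\mathcal H\) and
\begin{equation}\label{eq:assumptions}
 \E[\pm X_1]=0,\qquad
 0<\alpha:=-\E[-X_1^2]\le\beta:=\E[X_1^2],\qquad
 m_3:=\E[|X_1|^3]<\infty.
\end{equation}
Put \(W_n=(X_1+\cdots+X_n)/\sqrt n\) and
\(G(r)=\frac12(\beta r^+-\alpha r^-)\). For \(\phi\) in the space \(\CbL\)
of bounded Lipschitz functions, \(u(t,x)=P_t\phi(x)\) denotes the bounded
viscosity solution of
\[
 u_t=G(u_{xx}),\qquad u(0,\cdot)=\phi,
\]
and \(\GN[\phi]=P_1\phi(0)\). We write \(\Lip(f)\) for the Lipschitz
constant of \(f\).

\begin{theorem}[Convergence bound]\label{thm:main}
Assume \eqref{eq:assumptions} and let \(B_G=6\sqrt\beta/(5\alpha^{3/2})\).
For all \(\phi\in\CbL\) and \(n\ge1\),
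\begin{equation}\label{eq:main}
 \left|\E[\phi(W_n)]-\GN[\phi]\right|
 \le\frac{\Lip(\phi)}{\sqrt n}\left(2B_Gm_3\log n+2\sqrt\beta\right).
\end{equation}
\end{theorem}

Song's result \cite[Theorem 1.1]{Song2026} is \eqref{eq:main} with
\(A_G=4\beta/(\pi\alpha^2)\) in place of \(B_G\). Since
\(B_G/A_G=\frac{3\pi}{10}\sqrt{\alpha/\beta}<1\), it is contained in
Theorem \ref{thm:main}. The representation of the law of \(X_1\) by a
weakly compact family of measures, assumed there, is not used here.

We take two ideas from \cite{Song2026}: a Lipschitz bound for \(u_t\)
becomes one for \(u_{xx}\) on inverting \(G\), and the replacement step at
time zero should be estimated separately. Bounding a gradient by comparing
two points goes back to Kruzhkov \cite{Kruzhkov1967}; see also Andrews and
Clutterbuck \cite{AC2009}, and Porretta and Priola \cite{PP2013} for
viscosity solutions. That a modulus of continuity is a subsolution of a
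one-dimensional equation is an observation of Andrews and Clutterbuck,
extended to viscosity solutions by Li \cite{Li2016}. Here we obtain the
corresponding inequality, \eqref{eq:sub} below, for a difference of
solutions directly from sublinearity. The last section of the proof is
Lindeberg's replacement method. Its one-step Taylor estimate is standard
in this setting; compare \cite{Peng2008} and the proof of
\cite[Lemma 4.3]{Song2020}.

\section{Regularity of the \(G\)-heat semigroup}

\subsection{The \(G\)-normal distribution}

We use the following basic facts from \cite[Chapter 2]{Peng2019}. They hold
also for \(\alpha=0\) and involve no regularity theory. On some sublinear
expectation space, whose expectation we again denote by \(\E\), there are a
\(G\)-normal variable \(\xi\) and a copy \(\bar\xi\) independent of \(\xi\)
such that
\[
 P_tf(x)=\E[f(x+\sqrt t\,\xi)],\qquad P_{t+s}=P_sP_t,\qquad
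 \xi+\bar\xi\overset{d}{=}\sqrt2\,\xi,\qquad -\xi\overset{d}{=}\xi .
\]
Its moments satisfy \(\E[\pm\xi]=0\), \(\E[\xi^2]=\beta\),
\(\E[-\xi^2]=-\alpha\) and
\[
 \kappa:=\E[|\xi|]=\sqrt{2\beta/\pi}\le\tfrac45\sqrt\beta,\qquad
 \E[|\xi|^3]=2\beta\kappa\le2\beta^{3/2}.
\]

For any sublinear expectation, \(\E[U]-\E[V]\le\E[U-V]\). Hence \(P_t\) is
nonexpansive in the supremum norm, does not increase Lipschitz constants,
and satisfies
\begin{equation}\label{eq:time}
 \norm{P_tf-P_sf}\le\kappa\Lip(f)\,|\sqrt t-\sqrt s|.
\end{equation}
Also, adding a variable \(V\) with \(\E[\pm V]=0\) does not change an
expectation. Thus, for every polynomial \(q\) of degree at most two and
every \(s\ge0\),
\begin{equation}\label{eq:quadratic}
 \E[q(\sqrt s\,Y)]=q(0)+sG(q'')\qquad\text{for }Y=\xi\text{ and }Y=X_1 .
\end{equation}

\subsection{A smoothing estimate for differences}

\begin{lemma}\label{lem:difference}
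For \(f,g\in\CbL\) and \(T>0\),
\[
 \Lip(P_Tf-P_Tg)\le\frac{2\norm{f-g}}{\sqrt{\alpha T}}.
\]
\end{lemma}

\begin{proof}
By positive homogeneity we may assume \(\norm{f-g}=1\). For \(t\ge0\) and
\(d\in\R\), set
\[
 z_t=P_tf-P_tg,\qquad
 \omega(t,d)=\sup_{x\in\R}\bigl(z_t(x+d)-z_t(x)\bigr).
\]
Then \(|\omega|\le2\) and \(\omega(t,0)=0\). By the properties of \(P_t\)
just noted, \(\omega\) is a Lipschitz function of \((\sqrt t,d)\).

The semigroup property and sublinearity give
\(\pm z_{t+s}\le P_s(\pm z_t)\). Using next the symmetry of \(\xi\) and the
independence of \(\bar\xi\), we find
\begin{align*}
 z_{t+s}(x+d)-z_{t+s}(x)
 &\le\E[z_t(x+d+\sqrt s\,\xi)]+\E[-z_t(x-\sqrt s\,\bar\xi)]\\
 &=\E\bigl[z_t(x+d+\sqrt s\,\xi)-z_t(x-\sqrt s\,\bar\xi)\bigr]\\
 &\le\E\bigl[\omega\bigl(t,d+\sqrt s\,(\xi+\bar\xi)\bigr)\bigr].
\end{align*}
Therefore
\begin{equation}\label{eq:sub}
 \omega(t+s,d)\le\E[\omega(t,d+\sqrt{2s}\,\xi)].
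\end{equation}

We compare \(\omega\) with the parabola
\[
 \psi(t,d)=\frac{2d}{\sqrt{\alpha t}}-\frac{d^2}{2\alpha t}=4r-2r^2,
 \qquad r=\frac{d}{2\sqrt{\alpha t}},
\]
which satisfies
\begin{equation}\label{eq:barrier}
 2G(\psi_{dd})=-\frac1t,\qquad
 \psi_t=-\frac{2r(1-r)}{t}\ge-\frac1{2t}.
\end{equation}
The function \(\omega(t,2r\sqrt{\alpha t})-(4r-2r^2)\) is continuous on the
rectangle \(0\le t\le T\), \(0\le r\le1\). It is nonpositive on the sides
\(t=0\), \(r=0\) and \(r=1\). Suppose that its maximum \(M\) is positive.
It is then attained at a point with \(t_0>0\) and \(0<r_0<1\); put
\(d_0=2r_0\sqrt{\alpha t_0}\). There are \(\delta\in(0,t_0)\) and
\(C<\infty\) such that
\[
 \omega(t_0-s,d_0+y)\le M+\psi(t_0-s,d_0+y)+C|y|^3
 \qquad(0\le s\le\delta,\ y\in\R).
\]
Indeed, for small \(\delta\) and \(|y|\le\delta\) this follows from the
definition of \(M\). For \(|y|>\delta\) it holds with \(C\) large, because
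\(\omega\) is bounded and \(\psi\) is quadratic in \(d\).
Now \eqref{eq:sub}, \eqref{eq:quadratic} and the first identity in
\eqref{eq:barrier} yield
\[
 M+\psi(t_0,d_0)=\omega(t_0,d_0)
 \le M+\psi(t_0-s,d_0)-\frac{s}{t_0-s}+O(s^{3/2}).
\]
Letting \(s\downarrow0\) gives \(\psi_t(t_0,d_0)\le-1/t_0\), which
contradicts \eqref{eq:barrier}.

Hence \(\omega(T,d)\le\psi(T,d)\le2d/\sqrt{\alpha T}\) for
\(0\le d\le2\sqrt{\alpha T}\). For larger \(d\), the bound
\(\omega(T,d)\le2d/\sqrt{\alpha T}\) follows from \(\omega\le2\).
Exchanging \(f\) and \(g\) completes the proof.
\end{proof}

\subsection{Lipschitz continuity of the second derivative}

\begin{theorem}[Spatial regularity]\label{thm:regularity}
Let \(\phi\in\CbL\), \(L=\Lip(\phi)\) and \(t>0\). Then \(v=P_t\phi\) is of
class \(C^2\), and
\[
 \Lip(v'')\le\frac{4\kappa L}{\alpha^{3/2}\,t}.
\]
\end{theorem}

\begin{proof}
A Lipschitz function on \(\R\) is the integral of its almost everywhere
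defined derivative. So if that derivative is \(K\)-Lipschitz on a set of
full measure, the function is \(C^1\) and its derivative is
\(K\)-Lipschitz everywhere. We use this twice.

First apply Lemma \ref{lem:difference} to \(\phi(\cdot+h)\) and \(\phi\):
\[
 \Lip\bigl(v(\cdot+h)-v\bigr)\le\frac{2L|h|}{\sqrt{\alpha t}}.
\]
Dividing by \(|h|\) and letting \(h\to0\), we see that \(v'\) is Lipschitz
on the set where it exists. Hence \(v\in C^1\) and \(v'\) is Lipschitz.

Next apply the lemma, with \(T=t/2\), to \(P_{t/2+s}\phi\) and
\(P_{t/2}\phi\). By \eqref{eq:time}, these differ by at most
\(\kappa Ls/\sqrt{2t}\), so
\begin{equation}\label{eq:quotient}
 \Lip\left(\frac{P_sv-v}{s}\right)\le\frac{2\kappa L}{\sqrt\alpha\,t}
 \qquad(s>0).
\end{equation}
Let \(x\) be a point where \(v''(x)\) exists. Since \(v\) is bounded,
Taylor's formula gives, for each \(\varepsilon>0\), a constant \(C\) with
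\[
 \left|v(x+y)-v(x)-v'(x)y-\tfrac12v''(x)y^2\right|
 \le\varepsilon y^2+C|y|^3\qquad(y\in\R).
\]
Putting \(y=\sqrt s\,\xi\) and using \eqref{eq:quadratic}, we obtain
\((P_sv(x)-v(x))/s\to G(v''(x))\) as \(s\downarrow0\). Thus \(G(v'')\)
obeys the Lipschitz bound in \eqref{eq:quotient} on a set of full measure.
Because \(G^{-1}\) is \(2/\alpha\)-Lipschitz, \(v''\) is Lipschitz on that
set with constant \(4\kappa L/(\alpha^{3/2}t)\). The opening observation,
applied to \(v'\), finishes the proof.
\end{proof}

\section{Proof of the convergence bound}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let \(L=\Lip(\phi)\). Taking expectations at \(y=X_1\) in the inequalities
\(2\sqrt\beta\,|y|\le\beta+y^2\) and
\(3\sqrt\beta\,y^2\le\beta^{3/2}+2|y|^3\) gives
\(\E[|X_1|]\le\sqrt\beta\) and \(\beta^{3/2}\le m_3\). In particular,
\(\E[|\xi|^3]\le2m_3\).

Define \(Qf(x)=\E[f(x+X_1/\sqrt n)]\) and \(v_k=P_{k/n}\phi\). The operator
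\(Q\) maps \(\CbL\) into itself and is nonexpansive in the supremum norm.
By independence, \(\E[\phi(W_n)]=Q^n\phi(0)\). Since
\(v_{k+1}=P_{1/n}v_k\), telescoping gives
\begin{equation}\label{eq:telescope}
 \left|\E[\phi(W_n)]-\GN[\phi]\right|
 \le\norm{Q^nv_0-v_n}
 \le\sum_{k=0}^{n-1}\norm{Qv_k-P_{1/n}v_k}.
\end{equation}
Both \(Q\phi\) and \(P_{1/n}\phi\) lie within \(L\sqrt{\beta/n}\) of
\(\phi\), so the term \(k=0\) is at most \(2L\sqrt{\beta/n}\).

For \(k\ge1\), the function \(y\mapsto v_k(x+y)\) differs from its
quadratic Taylor polynomial at zero by at most \(\Lip(v_k'')|y|^3/6\). By
\eqref{eq:quadratic}, this polynomial has the same expectation at
\(y=X_1/\sqrt n\) as at \(y=\xi/\sqrt n\). Hence, by Theorem
\ref{thm:regularity},
\[
 \norm{Qv_k-P_{1/n}v_k}
 \le\frac{m_3+\E[|\xi|^3]}{6n^{3/2}}\,\Lip(v_k'')
 \le\frac{2\kappa Lm_3}{\alpha^{3/2}\sqrt n}\cdot\frac1k .
\]
By concavity, \(\log(1+1/k)\ge(\log2)/k\ge2/(3k)\), so
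\(\sum_{k=1}^{n-1}1/k\le\frac32\log n\). Since
\(3\kappa/\alpha^{3/2}\le2B_G\), inserting these bounds in
\eqref{eq:telescope} proves \eqref{eq:main}.
\end{proof}

\section{Scope of the argument}

The one-dimensional structure enters through \eqref{eq:barrier}, where a
concave function of the distance is a supersolution, and through the
inversion of \(G\). Both steps need \(\alpha>0\).
Theorem \ref{thm:regularity} contains only the regularity needed for the
convergence bound. The H\"older estimates in time proved in
\cite{Song2026} are not required, and we do not reprove them. The constant
in Theorem \ref{thm:regularity} is smaller than the one in \cite{Song2026}
only when \(\beta>2\pi\alpha\). The constant in \eqref{eq:main} is
nevertheless always smaller, because the Taylor step costs a factor
\(m_3/2\) where the Stein estimate costs \(2m_3\). We make no claim about
the optimality of the logarithm.

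\renewcommand{\refname}{\large References}
\begin{thebibliography}{99}

\bibitem{AC2009}
Andrews B, Clutterbuck J.
Lipschitz bounds for solutions of quasilinear parabolic equations in one
space variable.
\emph{Journal of Differential Equations}, 2009, 246(11): 4268--4283.

\bibitem{Kruzhkov1967}
Kruzhkov S N.
Nonlinear parabolic equations in two independent variables.
\emph{Trudy Moskovskogo Matematicheskogo Obshchestva}, 1967, 16: 329--346.

\bibitem{Krylov2020}
Krylov N V.
On Shige Peng's central limit theorem.
\emph{Stochastic Processes and their Applications},
2020, 130(3): 1426--1434.

\bibitem{LSU1968}
Ladyzhenskaya O A, Solonnikov V A, Ural'tseva N N.
\emph{Linear and Quasilinear Equations of Parabolic Type}.
American Mathematical Society, Providence, RI, 1968.

\bibitem{Li2016}
Li X.
Moduli of continuity for viscosity solutions.
\emph{Proceedings of the American Mathematical Society},
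2016, 144(4): 1717--1724.

\bibitem{Peng2008}
Peng S.
A new central limit theorem under sublinear expectations.
2008, arXiv:0803.2656.

\bibitem{Peng2019}
Peng S.
\emph{Nonlinear Expectations and Stochastic Calculus under Uncertainty}.
Probability Theory and Stochastic Modelling, Vol. 95.
Springer, Berlin, 2019.

\bibitem{PP2013}
Porretta A, Priola E.
Global Lipschitz regularizing effects for linear and nonlinear parabolic
equations.
\emph{Journal de Math\'ematiques Pures et Appliqu\'ees},
2013, 100(5): 633--686.

\bibitem{Song2020}
Song Y.
Normal approximation by Stein's method under sublinear expectations.
\emph{Stochastic Processes and their Applications},
2020, 130(5): 2838--2850.

\bibitem{Song2026}
Song Y.
A Berry--Esseen bound of order \((1+\log n)/\sqrt n\) for Peng's central
limit theorem.
2026, arXiv:2610.15419.

\end{thebibliography}
\end{document}
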